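\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lq}{\mathfrak q}
\newcommand{\Ls}{\mathfrak s}
\newcommand{\Lz}{\mathfrak z}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}

\newcounter{tab}
\newcommand{\tablab}[1]{\refstepcounter{tab}\label{tab:#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Semisimple symmetric contact spaces: a short proof]{A short proof of the classification of semisimple symmetric contact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alekseevsky and Gorodski that
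classifies the symmetric contact spaces of semisimple Lie groups.
A rank count separates the conical from the non-conical spaces. The conical
spaces that do not come from a contact gradation are then all determined by a
single instance of the Jacobi identity. The classification results of Berger,
Dynkin and Vinberg used in the original proof are not needed.
\end{abstract}

\maketitle

\section{Introduction}

In 1990 Alekseevsky~\cite{A} showed how the homogeneous contact manifolds of a
Lie group are obtained from its coadjoint orbits. Thirty years later,
Alekseevsky and Gorodski~\cite{AG} determined which of them are symmetric when
the group is semisimple. The purpose of this note is to give a simpler proof
of their classification.

Let $G$ be a connected real semisimple Lie group acting transitively by
contactomorphisms on a contact manifold $(M=G/H,\D)$ of dimension at least~$3$,
with basepoint~$o$. A \emph{symmetry} is an involutive contactomorphism which
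fixes $o$, induces $-1$ on $\D_o$ and normalizes the action of~$G$. If there is
one, $M$ is a \emph{symmetric contact space}. We discard the factors of $G$
that act trivially, and we take $G$ simply connected, so that automorphisms of
its Lie algebra $\Lg$ integrate. An \emph{isomorphism} of such spaces is a
contactomorphism that is equivariant under an isomorphism of the groups. As
in~\cite{AG}, the spaces are classified up to covering.

Contact symmetries that preserve an additional structure had been studied
before, for instance in the sub-Riemannian~\cite{BFG} and
parabolic~\cite{Z,G} settings. Two families in the classification were also
well known. The first comes from the highest root, as in Wolf's work~\cite{W};
for its real forms see~\cite{Ch,CS,O}. The second consists of bundles over the
symplectic symmetric spaces of Bieliavsky~\cite{Bi}. The main task is to find
all the remaining spaces.

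The only earlier proof we know of is that of~\cite{AG}. It analyzes the
symmetry separately for conical and non-conical orbits, and divides the conical
case into four parts: odd, even, non-simple and complex. The even part relies
on the classification of gradations of depth one, on Vinberg's classification
of short ${\sf SO}_3$-structures~\cite{V}, on Dynkin's tables of
three-dimensional subalgebras~\cite{D} and on Berger's list of symmetric
pairs~\cite{B}. Here the four parts are treated together, over~$\R$, and none
of these lists appears. The standard tables of real simple Lie algebras are
consulted only to put names on the highest root family, as they are
in~\cite{AG}.

Several ideas are borrowed. We keep from~\cite{AG} the plan of reducing the
conical case to $\mathfrak{sl}_2$-subalgebras with symmetric normalizer. For
even subalgebras, it is already shown in~\cite[\S5.2]{AG} that the isotropy
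module is isotypic, and a Jacobi identity is used there to bound its weights.
Splitting a Lie bracket along a tensor product is a standard method in the
theory of triple systems; see~\cite{YA}, and~\cite{BEM} for a related
classification over algebraically closed fields. What we add is the rank
argument of Proposition~\ref{dichotomy} and the trace identity of
Proposition~\ref{trace}, which determines the multiplicity and the whole
bracket.

\subsection{Summary of results and method}

Let $B$ be the Killing form of $\Lg$. The preimage of $\D_o$ in $\Lg$ is a
hyperplane $\xi^\perp$. One says that $M$ is of \emph{conical type} if the
orbit $\Ad_G\xi$ contains the positive multiples of~$\xi$. We shall see that,
for a symmetric contact space, $\xi$ is either nilpotent (conical type) or
semisimple (non-conical type). In the first case we write $\xi=e$, and $M$
covers the projectivized orbit $M_e=\Ad_G(\R e)\subset P\Lg$.

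Include $e$ in an $\mathfrak{sl}_2$-triple $(h,e,f)$, so that $[h,e]=2e$,
$[h,f]=-2f$ and $[e,f]=h$. Let $\Ls$ be its span and $\Lz$ its centralizer.
The element $e$ is \emph{even} if all eigenvalues of $\ad_h$ are even, and
\emph{odd} otherwise; the largest eigenvalue is the \emph{depth}. The
subalgebra $\Ls$ is \emph{of symmetric type} if its normalizer is the fixed
algebra of an involution. A \emph{contact gradation} is a gradation
$\Lg=\Lg^{-2}+\dots+\Lg^2$ with $\dim\Lg^{\pm2}=1$ and $\Lg^{-1}\ne0$ for which
the bracket $\Lg^{-1}\times\Lg^{-1}\to\Lg^{-2}$ is nondegenerate.

The following four statements make up the classification
\cite[Theorems~1.1--1.4]{AG}.

\begin{thm}\label{main1}
Let $\Lg$ be absolutely simple. The symmetric contact spaces $M_e$ with $e$ odd
are exactly the following:
\begin{itemize}
\item[(i)] $e$ spans the component $\Lg^2$ of a contact gradation. There is one
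such orbit for each Lie algebra in Table~\ref{tab:1}, and none for the others.
\item[(ii)] $\Lg=\Lg_{2(2)}$ and $e$ is a short root vector. The depth is
then~$3$.
\end{itemize}
\end{thm}

{\footnotesize
\[\begin{array}{|l|c|c|}
\hline
\Lg&\Lz&(\Lg^{-1})^{\C}\\
\hline
\mathfrak{sl}_n\R\ (n\ge3)&\mathfrak{gl}_{n-2}\R&\C^{n-2}+(\C^{n-2})^*\\
\mathfrak{su}_{p,q}\ (p,q\ge1,\ n=p+q\ge3)&\mathfrak u_{p-1,q-1}&\C^{n-2}+(\C^{n-2})^*\\
\mathfrak{so}_{p,q}\ (p,q\ge2,\ n=p+q\ge5)&\mathfrak{so}_{p-2,q-2}\oplus\mathfrak{sl}_2\R&\C^{n-4}\otimes\C^2\\
\mathfrak{sp}_n\R\ (n\ge2)&\mathfrak{sp}_{n-1}\R&\C^{2n-2}\\
\mathfrak{so}^*_{2n}\ (n\ge3)&\mathfrak{so}^*_{2n-4}\oplus\mathfrak{so}_3&\C^{2n-4}\otimes\C^2\\
\mathfrak e_{6(6)},\ \mathfrak e_{6(2)},\ \mathfrak e_{6(-14)}&\mathfrak{sl}_6\R,\ \mathfrak{su}_{3,3},\ \mathfrak{su}_{1,5}&\Lambda^3\C^6\\
\mathfrak e_{7(7)},\ \mathfrak e_{7(-5)},\ \mathfrak e_{7(-25)}&\mathfrak{so}_{6,6},\ \mathfrak{so}^*_{12},\ \mathfrak{so}_{2,10}&\C^{32}\ \mbox{(half-spin)}\\
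\mathfrak e_{8(8)},\ \mathfrak e_{8(-24)}&\mathfrak e_{7(7)},\ \mathfrak e_{7(-25)}&\C^{56}\\
\mathfrak f_{4(4)}&\mathfrak{sp}_3\R&\Lambda^3_0\C^6\\
\Lg_{2(2)}&\mathfrak{sl}_2\R&S^3\C^2\\
\hline
\end{array}\]
\begin{center}\tablab{1}
\textsc{Table~\ref{tab:1}: Spaces defined by a contact gradation}
\end{center}
}

An $\mathfrak{sl}_2\C$-subalgebra of $\Lg^{\C}$ is called a \emph{short
${\sf SO}_3$-structure}~\cite{V} if its irreducible submodules in $\Lg^{\C}$
have dimension $1$, $3$ or $5$.

\begin{thm}\label{main2}
Let $\Lg$ be absolutely simple. Up to isomorphism, the symmetric contact spaces
$M_e$ with $e$ even correspond bijectively to the proper subalgebras
$\Ls\cong\mathfrak{sl}_2\R$ of $\Lg$ whose complexification is a short
${\sf SO}_3$-structure of symmetric type. The pairs $(\Lg,\Ls\oplus\Lz)$ are,
without repetition,
\[ (\mathfrak{sl}_3\R,\mathfrak{so}_{1,2}),\quad
(\mathfrak{su}_{1,2},\mathfrak{so}_{1,2}),\quad
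(\mathfrak{so}_{p,q},\mathfrak{so}_{1,2}\oplus\mathfrak{so}_{p-1,q-2}), \]
where $p\ge1$, $q\ge2$ and $p+q\ge5$.
\end{thm}

\begin{thm}\label{main3}
There are exactly two symmetric contact spaces $M_e$ for which $\Lg$ is not
absolutely simple. They are given by the diagonal subalgebra $\Ls$ of
$\mathfrak{sl}_2\R\oplus\mathfrak{sl}_2\R$ and by the real form
$\Ls=\mathfrak{sl}_2\R$ of $\mathfrak{sl}_2\C$.
\end{thm}

These three theorems are proved together. The $(-1)$-eigenspace of the symmetry
in $\Lg$ turns out to be $S^m\R^2\otimes V$, where $m\ge1$, $\Ls$ acts on the
first factor and $\Lz$ acts on the second. The value $m=1$ gives the contact
gradations. For $m\ge2$ the Jacobi identity expresses the bracket in terms of a
bilinear form on~$V$. For $m\ge3$ its trace reads
\[ (m-2)\dim V=2. \]
This leaves only the entries of Table~\ref{tab:2}.

{\footnotesize
\[\begin{array}{|c|c|c|c|c|}
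\hline
m=\mbox{depth}&\Lg&\Ls&\Lz&V\\
\hline
2&\mathfrak{sl}_2\R\oplus\mathfrak{sl}_2\R&\mbox{diagonal}&0&\R\\
2&\mathfrak{sl}_2\C&\mathfrak{sl}_2\R&0&\R\\
2&\mathfrak{so}_{p,q}\ (p\ge1,\ q\ge2,\ p+q\ge5)&\mathfrak{so}_{1,2}&\mathfrak{so}_{p-1,q-2}&\R^{p+q-3}\\
3&\Lg_{2(2)}&\mbox{short root}&\mathfrak{sl}_2\R&\R^2\\
4&\mathfrak{sl}_3\R&\mathfrak{so}_{1,2}&0&\R\\
4&\mathfrak{su}_{1,2}&\mathfrak{so}_{1,2}&0&\R\\
\hline
\end{array}\]
\begin{center}\tablab{2}
\textsc{Table~\ref{tab:2}: The other spaces of conical type}
\end{center}
}

A nonzero adjoint orbit $N=\Ad_G\xi=G/K$ carries the symplectic form induced by
$\omega(x,y)=-B(\xi,[x,y])$. It is a \emph{symplectic symmetric space} of $G$
when $\Lk=Z_{\Lg}(\xi)$ is the fixed algebra of an involution; these spaces are
listed in~\cite{Bi}. A \emph{contactization} of a symplectic manifold is a
principal $\R$- or $S^1$-bundle over it, together with the horizontal
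distribution of a connection whose curvature is the symplectic form.

\begin{thm}\label{main4}
Let $N=\Ad_G\xi=G/K$ be a symplectic symmetric space, and suppose that the
connected subgroup $H_0$ with Lie algebra $\Lk\cap\xi^\perp$ is closed. Then
$\xi$ is semisimple, and $N$ has a contactization $G/H$, with $H^0=H_0$, which
is a symmetric contact space. Its universal covering $G/H_0$ is a symmetric
contact space and a contactization of $G/K^0$. Conversely, every simply
connected symmetric contact space of non-conical type is such a space $G/H_0$.
\end{thm}

The wording departs from~\cite{AG} at two points. The bijection in
Theorem~\ref{main2} has to take the real form into account, since
$\mathfrak{so}_{2,3}\cong\mathfrak{so}_{3,2}$ yields two spaces with the same
complexification. Also, the group $K$ in Theorem~\ref{main4} can be
disconnected, as for $\xi=\mathrm{diag}(1,1,-2)\in\mathfrak{sl}_3\R$, so we
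distinguish $H$ from $H_0$. If $K$ is connected, one can take $H=H_0$.

\section{Homogeneous contact manifolds and their symmetries}

Besides the representation theory of $\mathfrak{sl}_2\R$, we use two standard
facts about a real semisimple Lie algebra $\Lg$.
\begin{itemize}
\item[(F1)] Let $\Lg=\Lg_++\Lg_-$ be the eigenspace decomposition of an
involution. The summands are orthogonal, $B$ is nondegenerate on each,
$[\Lg_+,\Lg_+]$ is semisimple, and the center of $\Lg_+$ consists of semisimple
elements of~$\Lg$ \cite[ch.~VII, \S1, no.~5]{Bo}.
\item[(F2)] Every nonzero nilpotent element $e$ lies in an
$\mathfrak{sl}_2$-triple $(h,e,f)$, and two triples with the same $e$ are
conjugate by an inner automorphism (Jacobson, Morozov, Kostant;
\cite[ch.~VIII, \S11]{Bo}).
\end{itemize}

\subsection{The isotropy algebra}

We recall the description of~\cite{A}. An invariant hyperplane distribution
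$\D$ on $G/H$ pulls back to the kernel of a left-invariant form
$\theta=B(\xi,\cdot)$ on $G$. Here $\Lh\subset\xi^\perp$ and $H$ preserves the
line $\R\xi$, and every such line defines a distribution. The Levi form of $\D$
on $\D_o=\xi^\perp/\Lh$ is induced by
\[ \omega(x,y)=d\theta(x,y)=-B([\xi,x],y). \]
So $\D$ is contact if and only if $\Lh$ is the radical of $\omega$ on
$\xi^\perp$, that is,
\begin{equation}\label{isotropy}
\Lh=\{x\in\xi^\perp\;|\;[\xi,x]\in\R\xi\}.
\end{equation}
An ideal $\mathfrak i$ that commutes with $\xi$ satisfies
$\mathfrak i=[\mathfrak i,\mathfrak i]\subset\xi^\perp$, so it lies in $\Lh$.
As the action is almost effective,
\begin{equation}\label{effective}
\mbox{no nonzero ideal of $\Lg$ commutes with $\xi$.}
\end{equation}

If $\xi$ is semisimple, then $[\xi,x]\in\R\xi$ forces $[\xi,x]=0$, so the right
side of~\eqref{isotropy} is $Z_{\Lg}(\xi)\cap\xi^\perp$. The orbit is not
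conical, because the eigenvalues of $\ad_\xi$ are constant along it.

If $\xi=e$ is nilpotent, the orbit is conical, because $[h,e]=2e$. Moreover,
$[e,x]\in\R e$ implies $2B(e,x)=B(h,[e,x])=0$. The right side
of~\eqref{isotropy} is therefore the normalizer of $\R e$. Thus $M_e$ is a
contact manifold and $M$ covers it.

\subsection{The involution}

\begin{lem}\label{criterion}
If $M=G/H$ is a symmetric contact space, then $\Lg$ has an involution $s$ such
that
\begin{equation}\label{sym}
\xi\in\Lg_+\quad\mbox{and}\quad[\xi,\Lg_+\cap\xi^\perp]\subset\R\xi.
\end{equation}
Conversely, such an involution defines a symmetry of $M$ whenever its lift
$\sigma$ to $G$ preserves $H$. This is the case if $H$ is connected or $M=M_e$.
\end{lem}

\begin{proof}
A symmetry induces an involution $s$ that preserves $\Lh$ and $\xi^\perp$ and
acts as $-1$ on $\xi^\perp/\Lh$. Then $s\xi=\pm\xi$ and $s^*\omega=\pm\omega$,
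with the same sign. The map $-1$ preserves the nonzero form $\omega$ on
$\xi^\perp/\Lh$, so $s\xi=\xi$.

By~\eqref{isotropy}, any involution that fixes $\xi$ preserves $\xi^\perp$ and
$\Lh$. It acts as $-1$ on their quotient exactly when
$\Lg_+\cap\xi^\perp\subset\Lh$, and this is the second condition
in~\eqref{sym}. For the converse, the symmetry is $gH\mapsto\sigma(g)H$.
\end{proof}

\begin{lem}\label{split}
Assume~\eqref{effective}, and let $\Lg_-=\Lp'\oplus\Lp''$ be an orthogonal
decomposition into $\Lg_+$-submodules. Then $[\Lp',\Lp'']=0$. If moreover
$[\xi,\Lp'']=0$, then $\Lp''=0$.
\end{lem}

\begin{proof}
We have $[\Lp',\Lp'']\subset\Lg_+$ and
$B(\Lg_+,[\Lp',\Lp''])=B([\Lg_+,\Lp'],\Lp'')=0$, which gives the first claim.
Hence $\Lp''+[\Lp'',\Lp'']$ is an ideal of $\Lg$, and the second claim follows
from~\eqref{effective}.
\end{proof}

\begin{prop}\label{dichotomy}
Assume~\eqref{effective}. An involution satisfies~\eqref{sym} if and only if
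one of the following holds:
\begin{itemize}
\item[(I)] $\xi=e$ lies in an $\mathfrak{sl}_2$-triple $(h,e,f)$ that spans an
ideal $\Ls$ of $\Lg_+$;
\item[(II)] $\xi$ is semisimple and $\Lg_+=Z_{\Lg}(\xi)$.
\end{itemize}
\end{prop}

\begin{proof}
Assume~\eqref{sym}. The operator $\ad_\xi$ on $\Lg_+$ maps a hyperplane into a
line, so its rank is at most $2$. It is skew-symmetric for $B$, so its rank is
$0$ or $2$.

If the rank is $0$, then $\xi$ is semisimple by (F1). So $\Lg_-$ is the
orthogonal direct sum of the image and the kernel of $\ad_\xi|_{\Lg_-}$, and
both are $\Lg_+$-submodules. The kernel is zero by Lemma~\ref{split}. This
is~(II).

If the rank is $2$, then $\ad_\xi$ does not vanish on the hyperplane, so
$[x,\xi]=\xi$ for some $x\in\Lg_+$. Hence $e=\xi$ is nilpotent and belongs to
the semisimple algebra $[\Lg_+,\Lg_+]$. By (F2) it lies in a triple spanning a
subalgebra $\Ls\subset\Lg_+$. Now $\ad_e$ already has rank $2$ on $\Ls$, so it
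kills an $\Ls$-invariant complement of $\Ls$ in $\Lg_+$. Being simple, $\Ls$
kills this complement as well. This is~(I).

Conversely, (II) clearly implies~\eqref{sym}. In case (I), $\Lg_+$ is the
orthogonal sum of $\Ls$ and $Z_{\Lg_+}(\Ls)$, and
$\Lg_+\cap e^\perp=\R h+\R e+Z_{\Lg_+}(\Ls)$ normalizes $\R e$.
\end{proof}

\section{Symmetric contact spaces of conical type}\label{conical}

In this section we assume~\eqref{effective} and (I), and write
\[ \Lg_+=\Ls\oplus\Lz,\qquad\Lg_-=\Lq, \]
where for the moment $\Lz=Z_{\Lg_+}(\Ls)$. We also assume $\Lq\neq0$, which
holds for a symmetric contact space because $\D_o\ne0$. The kernel of the
action of $\Lz$ on $\Lq$ is an ideal of $\Lg$ that commutes with $e$, so this
action is faithful.

For $a\in\Lg_+$ and $x\in\Lq$ we write $ax$ for $[a,x]$, and $\Lq^i$ denotes
the subspace of $h$-weight~$i$. Rescale $B$ so that $B(e,f)=1$, and hence
$B(h,h)=2$. Since $B(a,[x,y])=B(ax,y)$, we have
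\begin{equation}\label{bracket}
[x,y]=B(fx,y)\,e+\tfrac12B(hx,y)\,h+B(ex,y)\,f+R(x,y)
\end{equation}
for $x$, $y\in\Lq$, with $R(x,y)\in\Lz$. As $\Ls$ commutes with $\Lz$, we have
$R(ax,y)=-R(x,ay)$ for $a\in\Ls$. In particular $R$, like $B$, vanishes on
$\Lq^i\times\Lq^j$ unless $i+j=0$.

\subsection{The module $\Lq$}

Let $m$ be the largest weight of $\Lq$ and put $V=\Lq^m$. By Lemma~\ref{split},
$\Ls$ acts nontrivially on $\Lq$, so $m\ge1$. The map $f^m:V\to\Lq^{-m}$ is
bijective, and therefore
\[ \langle u,v\rangle=B(u,f^mv) \]
is a nondegenerate $\Lz$-invariant form on $V$. It is symmetric for even $m$
and skew-symmetric for odd $m$. For $v$, $w\in V$ we have $efv=mv$, so
\eqref{bracket} gives
\begin{equation}\label{minus-two}
[f^mw,fv]=B(ef^mw,fv)\,f=-m\langle v,w\rangle f.
\end{equation}

\begin{lem}\label{isotypic}
We have $\Lq=V\oplus fV\oplus\dots\oplus f^mV\cong S^m\R^2\otimes V$.
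\end{lem}

\begin{proof}
Let $\Lp'=V\oplus\dots\oplus f^mV$, and let $\Lp''$ be the sum of the other
$\Ls$-isotypic components of $\Lq$. Both are $\Lg_+$-submodules. They are
orthogonal because irreducible $\Ls$-modules are self-dual, so they commute by
Lemma~\ref{split}. By~\eqref{minus-two}, $f\in[\Lp',\Lp']$. Thus $f$, and with
it all of $\Ls$, kills $\Lp''$. Lemma~\ref{split} now gives $\Lp''=0$.
\end{proof}

It follows that $\Lz$ is the centralizer of $\Ls$ in $\Lg$ and $\Lg_+$ is its
normalizer, so $\Ls$ is of symmetric type. The element $e$ has the parity of
$m$, the depth is $\max(m,2)$, and $\D_o\cong fV\oplus\dots\oplus f^mV$.
Finally, $\Lz$ acts faithfully on $V$. We regard it as a subalgebra of the Lie
algebra $\mathfrak{aut}(V)$ of the form, which is $\mathfrak{so}(V)$ or
$\mathfrak{sp}(V)$. In particular, its elements have trace zero on~$V$.

\subsection{The trace identity}

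\begin{prop}\label{trace}
Suppose $m\ge2$.
\begin{itemize}
\item[(a)] Either $m=2$, or $(m,\dim V)$ is $(3,2)$ or $(4,1)$.
\item[(b)] We have $\Lz=\mathfrak{aut}(V)$, and $(\Lg,h,e,f)$ is determined up
to isomorphism by $m$ and the isometry class of $(V,\langle\,,\rangle)$.
\end{itemize}
\end{prop}

\begin{proof}
For $u$, $v$, $w\in V$ consider the Jacobi identity
\[ [[u,f^mw],fv]=[u,[f^mw,fv]]-[f^mw,[u,fv]]. \]
By~\eqref{bracket}, $[u,f^mw]=\frac m2\langle u,w\rangle h+R(u,f^mw)$, so the
left side is
\[ \tfrac12m(m-2)\langle u,w\rangle fv+f\,R(u,f^mw)v. \]
By~\eqref{minus-two}, the first term on the right is $m\langle v,w\rangle fu$.
The element $[u,fv]$ of $\Lg_+$ has weight $2m-2$, so it vanishes if $m\ge3$.
If $m=2$, it equals $B(fu,fv)e=-\langle u,v\rangle e$, and then
\[ [f^2w,[u,fv]]=\langle u,v\rangle ef^2w=2\langle u,v\rangle fw. \]
Since $f$ is injective on $V$, we obtain
\begin{equation}\label{key}
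R(u,f^mw)v=
\begin{cases}
2\langle v,w\rangle u-2\langle u,v\rangle w&\mbox{if $m=2$,}\\[2pt]
m\langle v,w\rangle u-\frac12m(m-2)\langle u,w\rangle v&\mbox{if $m\ge3$.}
\end{cases}
\end{equation}

For $m\ge3$, take the trace with respect to $v$:
\[ 0=m\langle u,w\rangle\bigl(1-\tfrac12(m-2)\dim V\bigr). \]
So $(m-2)\dim V=2$, which proves~(a).

For $m=2$ the operators~\eqref{key} span $\mathfrak{so}(V)$. For $m=3$ they are
the traceless parts of the operators of rank at most one on the plane $V$, so
they span $\mathfrak{sl}(V)=\mathfrak{sp}(V)$. For $m=4$ we have
$\mathfrak{so}(V)=0$. Thus in every case
\[ \Lg=\Ls\oplus\mathfrak{aut}(V)\oplus V\oplus fV\oplus\dots\oplus f^mV, \]
and the bracket on $\Lg_+\times\Lg$ is the evident one. For the bracket on
$\Lq\times\Lq$, note that $B$ and $R$ vanish at $(f^iu,f^jw)$ unless $i+j=m$.
When $i+j=m$, their values are $(-1)^i\langle u,w\rangle$ and
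$(-1)^iR(u,f^mw)$. So \eqref{bracket} and~\eqref{key} express this bracket in
terms of $m$ and the form alone. This proves~(b).
\end{proof}

\section{Classification of $\mathfrak{sl}_2\R$-subalgebras of symmetric type}

We keep the notation of Section~\ref{conical}.

\subsection{Case $m=1$}\label{m-one}

Here the $2$-eigenspace of $\ad_h$ is the line $\R e$. By~\eqref{effective},
$e$ has a nonzero component in each simple ideal of $\Lg$, and all these
components have weight~$2$. So $\Lg$ is simple. It is not a complex Lie
algebra, for the eigenspace would then have even dimension. Hence $\Lg$ is
absolutely simple.

The equivalence of (b) and (c) below is known; compare~\cite{Ch,CS,O}.

\begin{prop}\label{contact}
Let $\Lg\not\cong\mathfrak{sl}_2\R$ be simple and let $0\ne e\in\Lg$. The
following are equivalent:
\begin{itemize}
\item[(a)] $e$ satisfies \emph{(I)} for some involution, with $m=1$;
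\item[(b)] $\R e$ is the component $\Lg^2$ of a contact gradation;
\item[(c)] $\R e$ is the root space of the highest restricted root $\mu$, for
some maximal $\R$-diagonalizable subalgebra $\La$ and some Weyl chamber.
\end{itemize}
\end{prop}

\begin{proof}
If (a) holds, the eigenspaces of $\ad_h$ form a contact gradation,
by~\eqref{minus-two}.

If (b) holds, the gradation is the eigenspace decomposition of a derivation
$\ad_x$. Choose $\La$ and a closed Weyl chamber containing $x$. Then $\mu(x)$
is the largest eigenvalue of $\ad_x$, so $\Lg_\mu\subset\Lg^2=\R e$. This
gives~(c).

If (c) holds, take a triple $(h,e,f)$ in which $h$ is the coroot of $\mu$ and
$f\in\Lg_{-\mu}$, and grade $\Lg$ by $\ad_h$. Since $\mu$ has maximal length,
the Cauchy--Schwarz inequality gives $\alpha(h)\in\{0,\pm1\}$ for all
restricted roots $\alpha\ne\pm\mu$. The involution equal to $(-1)^i$ on $\Lg^i$
therefore has fixed algebra $\R f+\Lg^0+\R e$, in which $\Ls$ is an ideal. Its
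$(-1)$-eigenspace $\Lg^{-1}+\Lg^1$ is nonzero, because $\Lg$ is simple and
$\Lg\ne\Ls$. This gives~(a).
\end{proof}

All the choices in (c) are conjugate under $G$. So $\Lg$ has exactly one orbit
$M_e$ with $m=1$ if $\mu$ has multiplicity one, and none otherwise.

The names are read from the standard table of restricted roots and Satake
diagrams~\cite[ch.~X, Table~VI]{H}. For a noncompact absolutely simple $\Lg$,
the multiplicity of $\mu$ is one except for
\[ \mathfrak{sl}_n\mathbb H,\quad\mathfrak{so}_{1,n}\ (n\ge4),\quad
\mathfrak{sp}_{p,q},\quad\mathfrak e_{6(-26)},\quad\mathfrak f_{4(-20)}, \]
where it is $4$, $n-1$, $3$, $8$, $7$, respectively. The remaining algebras,
other than $\mathfrak{sl}_2\R$, form the first column of Table~\ref{tab:1}. The
other two columns record the Levi subalgebra $\Lg^0=\R h\oplus\Lz$ and its
module $\Lg^{-1}$. They are obtained in the usual way, by deleting from the
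Satake diagram the nodes not orthogonal to the highest root; see
also~\cite[\S3.2]{CS} and~\cite[Table~1]{G}.

\subsection{Case $m\ge2$}\label{m-two}

By Proposition~\ref{trace}, it suffices to exhibit one example for each
admissible $m$ and each isometry class of~$V$. Condition~\eqref{effective} is
evident in all the examples.

\smallskip

\emph{Let $\dim V=1$, with $m=2$ or $4$.} There are two isometry classes, so we
need two non-isomorphic examples for each $m$. For $m=2$, take
$\mathfrak{sl}_2\R\oplus\mathfrak{sl}_2\R$ with the exchange of factors, and
$\mathfrak{sl}_2\C$ with complex conjugation. For $m=4$, take
$\mathfrak{sl}_3\R=\mathfrak{so}_{1,2}+\Lq$ and
$\mathfrak{su}_{1,2}=\mathfrak{so}_{1,2}+i\Lq$, where $\Lq\cong S^4\R^2$ is the
space of traceless self-adjoint operators on $\R^{1,2}$.

\smallskip

\emph{Let $m=2$ and $\dim V\ge2$.} With $E=\R^{1,2}$ and $F=\R^{p-1,q-2}$, take
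\[ \mathfrak{so}_{p,q}=\bigl(\mathfrak{so}(E)\oplus\mathfrak{so}(F)\bigr)
+E\otimes F,\qquad\Ls=\mathfrak{so}(E). \]
Here $E\cong S^2\R^2$ and $V\cong F$. On $E\otimes F$, the form $B$ is the
product of the two scalar products, up to a nonzero factor that does not depend
on the signature of~$F$. So $\langle\,,\rangle$ is a fixed multiple of the
scalar product of $F$, and each signature occurs exactly once.

\smallskip

\emph{Let $m=3$ and $\dim V=2$.} There is only one symplectic plane. In
$\Lg_{2(2)}$, the roots orthogonal to the highest root $\mu$ are a pair of
short roots $\pm\beta$. The involution of Proposition~\ref{contact} thus has
fixed algebra $\Ls(\mu)\oplus\Ls(\beta)$, the sum of the two corresponding
$\mathfrak{sl}_2\R$-subalgebras. Take $\Ls=\Ls(\beta)$. The largest value of a
root on the coroot of $\beta$ is $3$, so $m=3$.

\begin{proof}[Proof of Theorems~\ref{main1}, \ref{main2} and~\ref{main3}]
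By Lemma~\ref{criterion} and Proposition~\ref{dichotomy}, $M_e$ is symmetric if
and only if (I) holds for some involution, and the same is true of its
universal covering. Subsections~\ref{m-one} and~\ref{m-two} show that the
possibilities are exactly those in Tables~\ref{tab:1} and~\ref{tab:2}. Only the
first two algebras in Table~\ref{tab:2} fail to be absolutely simple, which
proves Theorem~\ref{main3}. The odd values $m=1$, $3$ give Theorem~\ref{main1}.
The even values $m=2$, $4$ give the list in Theorem~\ref{main2}, and show that
$\Ls^{\C}$ is a short ${\sf SO}_3$-structure.

It remains to check the bijection in Theorem~\ref{main2}. By (F2), the line
$\R e$ determines $\Ls$ up to conjugacy. In turn $\Ls$ determines $M_e$,
because all nilpotent lines in $\Ls$ are conjugate. If $\Ls^{\C}$ is of
symmetric type, the involution is the orthogonal reflection in
$N_{\Lg}(\Ls)^{\C}$; it therefore preserves $\Lg$, and (I) holds. Finally,
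replacing $(h,e,f)$ by $(h,ce,c^{-1}f)$ multiplies $\langle\,,\rangle$ by
$c^{-m}$, which is positive for even $m$. So the signature of $V$ is an
invariant of $M_e$, and the list has no repetitions.
\end{proof}

\section{Symmetric contact spaces of non-conical type}

\begin{proof}[Proof of Theorem~\ref{main4}]
We begin with the converse. A symmetric contact space of non-conical type falls
under case (II) of Proposition~\ref{dichotomy}. So $\Ad_G\xi$ is a symplectic
symmetric space and $\Lh=\Lk\cap\xi^\perp$. If the space is simply connected,
its isotropy group is connected. This group is then $H_0$, which is therefore
closed.

Now let $N$ be as in the statement, with $\Lk=\Lg_+$. Then~\eqref{sym} holds.
By (F1), $\xi$ is semisimple and $\theta=B(\xi,\cdot)$ is nonzero on $\Lk$. So
$\Lh=\Lk\cap\xi^\perp$ satisfies~\eqref{isotropy}, and it is an
$\Ad_K$-invariant hyperplane in $\Lk$. Hence $A=K^0/H_0$ is isomorphic to $\R$
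or $S^1$, and $\theta$ identifies its Lie algebra with~$\R$. Being
$\Ad_K$-invariant, $\theta$ descends to a connection form on the principal
$A$-bundle $G/H_0\to G/K^0$, with curvature $d\theta=\omega$. This is a
contactization, and it is symmetric by Lemma~\ref{criterion}.

If $K$ is connected, the proof is complete. Otherwise the same argument applies
to $G/H\to G/K$, once we have a closed, $\sigma$-invariant normal subgroup $H$
of $K$ with Lie algebra $\Lh$ and $K/H$ connected. We construct it as follows.

Both $K$ and $\sigma$ fix $\theta$, so they act trivially on $A$. Hence $A$ and
the image of the center $Z(G)$ generate a central subgroup $C$ of $K/H_0$. Its
index $r$ is finite, because $K/Z(G)$ is open in the real algebraic group of
automorphisms of $\Lg$ fixing $\xi$, and so has finitely many components. The
map $k\mapsto k^r$ is then a homomorphism $K/H_0\to C$, namely Schur's transfer
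into a central subgroup. Since $A$ is divisible and open in $C$, its identity
map extends to a continuous homomorphism $\rho:C\to A$. Put
\[ \chi(k)=\rho(k^r)\,\rho(\sigma(k)^r),\qquad k\in K/H_0. \]
This is a continuous $\sigma$-invariant homomorphism to $A$ whose restriction
to $A$ is the covering $a\mapsto a^{2r}$. The preimage of $\ker\chi$ in $K$ is
the required subgroup~$H$.
\end{proof}

\end{document}
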